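\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\uu}{\mathbf u}
\newcommand{\UU}{\mathbf U}
\newcommand{\vv}{\mathbf v}
\newcommand{\VV}{\mathbf V}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\jj}{\mathbf j}
\newcommand{\yy}{\mathbf y}
\newcommand{\ps}{\boldsymbol\psi}
\newcommand{\ph}{\boldsymbol\phi}
\newcommand{\Sv}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
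\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\is}{\int_0^s\!\!\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\cOT}{\overline\Omega_T}

\title{Sharp Relaxation Rate and Weak-Strong Uniqueness for a Navier--Stokes--Korteweg Model with Van-der-Waals Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite energy weak solutions of the parabolic relaxation of the isothermal Navier--Stokes--Korteweg equations in a bounded three-dimensional domain. Chaudhuri, Rohde and Wendt proved that, as the coupling coefficients satisfy $\alpha\to\infty$ and $\beta\to0$, these solutions approach a classical solution of the limit system with error $O(\alpha^{-1/2}+\beta^{1/2})$. They need a pressure of power growth and a prepared initial order parameter. For a sufficiently regular limit we prove the bound $O(\alpha^{-1}+\beta)$, and a matching lower bound under an explicit non-degeneracy condition. The initial order parameter only has to be bounded in $W^{1,4}$. We also treat pressures of arbitrary growth whose derivative is bounded below, including the singular Van-der-Waals law. For these the error bound holds when $\alpha$ is large and $\beta\alpha^{1/4}$ is small, and weak-strong uniqueness holds for all $\alpha,\beta>0$.
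\end{abstract}

\noindent\textbf{Keywords:} Navier--Stokes--Korteweg system; parabolic relaxation; relative energy; sharp convergence rate; hard-sphere pressure.

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35Q35, 35B25, 76N06, 76T10.

\section{Introduction}

The Navier--Stokes--Korteweg (NSK) equations describe a viscous liquid-vapor flow whose phases are separated by a layer of positive width \cite{DS}. Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and let $T>0$. At constant temperature, the density $r$ and the velocity $\UU$ solve
\begin{equation}\label{NSK}
\begin{aligned}
&\partial_tr+\dv(r\UU)=0,\\
&r(\partial_t\UU+\UU\cdot\nabla\UU)+\nabla p(r)-\dv\Sv(\nabla\UU)=\kappa r\nabla\Delta r
\end{aligned}
\end{equation}
in $(0,T)\times\Omega$, with $\UU=0$ and $\partial_nr=0$ on $\partial\Omega$. Here $\kappa>0$ and
\[
\Sv(\nabla\UU)=\mu\bigl(\nabla\UU+\nabla\UU^T-\tfrac23\dv\UU\,\mathbb I\bigr)+\lambda\dv\UU\,\mathbb I,\qquad\mu>0,\quad\lambda\ge0 .
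\]
Two phases can coexist because the pressure $p$ is not monotone. The standard example is the Van-der-Waals law
\begin{equation}\label{vdW}
p(\xi)=\frac{R\Theta\,\xi}{b-\xi}-a\xi^2,\qquad0\le\xi<b,
\end{equation}
with positive constants $R,\Theta,a,b$.

The third-order term and the decreasing branch of $p$ make \eqref{NSK} hard to discretize. Building on the elliptic model of Rohde \cite{Roh}, Hitz, Keim, Munz and Rohde \cite{HKMR} therefore introduced an order parameter $c$ and the relaxed system
\begin{equation}\label{rNSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p(\rho)-\dv\Sv(\nabla\uu)=\alpha\rho\nabla(c-\rho),\\
&\beta\partial_tc-\kappa\Delta c+\alpha(c-\rho)=0,
\end{aligned}
\end{equation}
with coupling coefficients $\alpha,\beta>0$. Its boundary and initial conditions are
\begin{equation}\label{rBC}
\uu=0,\quad\partial_nc=0\quad\text{on }\partial\Omega,\qquad(\rho,\rho\uu,c)(0)=(\rho^0,\rho^0\uu^0,c^0).
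\end{equation}

The first results on the limit $\alpha\to\infty$ concern the elliptic case $\beta=0$. Charve \cite{Charve} treated small data in the whole space, with rates up to $\alpha^{-1/2}$ in our normalization. Giesselmann, Lattanzio and Tzavaras \cite{GLT} proved an error estimate for smooth periodic solutions, and Giesselmann \cite{Gie} studied a one-dimensional analogue.

For $\beta>0$, the closest work is that of Chaudhuri, Rohde and Wendt \cite{CRW}. For pressures growing like $\xi^\gamma$, $\gamma>1$, they proved weak-strong uniqueness for \eqref{rNSK}--\eqref{rBC}. They also bounded the distance from a finite energy weak solution to a classical solution of \eqref{NSK} by a multiple of $\alpha^{-1/2}+\beta^{1/2}$ plus an initial error. For convergence they need $\sqrt\alpha\,(\rho^0-c^0)\to0$ in $L^2$ and $c^0\to r(0)$ in $H^1$. They left the law \eqref{vdW}, and hard-sphere pressures in general, as an open problem. Oschmann and Wendt \cite{OW} have since constructed global weak solutions for pressures of power growth.

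For the Navier--Stokes equations without capillarity, weak-strong uniqueness with a hard-sphere pressure was proved on the torus by Feireisl, Lu and Novotn\'y \cite{FLN} and by Chaudhuri \cite{Cha}; see \cite{KN} for a related inequality with no-slip conditions. The uniqueness theorem of \cite{Cha} needs a blow-up at least as strong as $(b-\xi)^{-3}$, which excludes \eqref{vdW}.

We improve the relaxation theorem of \cite{CRW} in three respects.
\begin{enumerate}
\item \emph{Rate.} If $\Delta r\in H^2((0,T)\times\Omega)$, the error is $O(\alpha^{-1}+\beta)$. Under a non-degeneracy condition it is also bounded below by a multiple of $\alpha^{-1}+\beta$. With only the regularity assumed in \cite{CRW}, we obtain $O(\alpha^{-1/2}+\beta)$.
\item \emph{Initial data.} These rates hold for every $c^0$ in a bounded subset of $W^{1,4}(\Omega)$. The initial energy may thus be of order $\alpha$.
\item \emph{Pressure.} If $\alpha$ is large and $\beta\alpha^{1/4}$ is small, no growth condition is needed, and \eqref{vdW} is allowed. For these pressures we also prove weak-strong uniqueness for all $\alpha,\beta>0$.
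\end{enumerate}

We use the relative energy method \cite{Daf,FJN}, with the capillary functional of \cite{GLT,CRW}. Regarding the limit as an approximate solution of the relaxed model goes back to \cite{GLT,Gie}. We remove the non-monotone part of $p$ by renormalization as in \cite{Fei,Cha}, and control it by the capillary energy as in \cite{GT,CRW}. The idea of coupling the relative energy to a pressure estimate comes from \cite{FLN}.

Two ingredients are added to these. First, we compare $c$ with the sum of $r$, a corrector and an initial layer. The corrector violates the Neumann condition, so we prove a stability estimate that allows a boundary residual and is uniform in $\alpha$ and $\beta$. Second, we obtain the pressure estimate from the equation for $\rho(\uu-\UU)$, using a \emph{bounded} cut-off of the high densities. The set of high densities has measure at most of order $\E/\alpha$, where $\E$ is the relative energy. This offsets the factor $\alpha$ in the capillary force.

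Section~\ref{S2} states the results. The relative energy inequality is derived in Section~\ref{S3}. Section~\ref{S4} contains the stability estimate and the proof of weak-strong uniqueness, Section~\ref{S5} treats the relaxation limit, and Section~\ref{S6} lists what remains open.

\section*{Notation}
We put $\Omega_T=(0,T)\times\Omega$ and $[y]_0^s=y(s)-y(0)$, and we omit $\mathrm dx$ and $\mathrm dt$. The norm of $L^j(\Omega)$ is $\|\cdot\|_j$, and $L^iX$ abbreviates $L^i(0,T;X(\Omega))$. The duals of $H^1_0$ and $H^1$ are $H^{-1}$ and $(H^1)^*$. Finally,
\[
\X=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))\subset\Cc([0,T];H^1(\Omega)).
\]

\section{Main Results}\label{S2}

\subsection{Pressure Function and Finite Energy Weak Solutions}

Let $b\in(0,\infty]$ and $L\ge0$. We always assume that
\begin{equation}\label{P}
p\in\Cc([0,b)),\quad p(0)=0,\quad p\text{ is locally Lipschitz on }(0,b),\quad p'\ge-L\ \text{ a.e.}
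\end{equation}
The law \eqref{vdW} satisfies this with $L=2ab$.

Fix $0<\underline r\le\overline r<\rho_*<b$. The regular densities below will take values in $[\underline r,\overline r]$. We write $p=h+q$, where
\[
q(\xi)=\begin{cases}p(\xi),&\xi\le\rho_*,\\ p(\rho_*)-L(\xi-\rho_*),&\xi>\rho_* .\end{cases}
\]
Then $h\ge0$ and $h=0$ on $[0,\rho_*]$. With a constant $K$ that depends on $p$ only through $L$ and $p|_{[0,\rho_*]}$,
\begin{equation}\label{qLip}
|q(\xi)-q(y)|\le K|\xi-y|\qquad\text{for }\xi\ge0,\ y\in[\underline r,\overline r].
\end{equation}
The potentials are
\[
H(\xi)=\xi\int_{\rho_*}^\xi\frac{h(y)}{y^2}\,\mathrm dy\ge0,\qquad Q(\xi)=\xi\int_{\rho_*}^\xi\frac{q(y)}{y^2}\,\mathrm dy,\qquad P=H+Q,
\]
extended by zero at $\xi=0$. Changing $\rho_*$ changes $P$ by a multiple of $\xi$, which is immaterial because mass is conserved.

We say that $p$ has \emph{moderate growth} if $b=\infty$ and $h(\xi)\le K_p(H(\xi)+\xi^2)$ for some $K_p$. The pressures of \cite{CRW,OW} satisfy \eqref{P} and have moderate growth, since for them $h$ and $H$ are both comparable to $\xi^\gamma$ at infinity.

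The weak form of the capillary force is
\[
N(\rho,c;\ps)=\alpha\io\Bigl(\tfrac12\rho^2\dv\ps+\rho\nabla c\cdot\ps\Bigr).
\]
The following notion is that of \cite{CRW,OW}, written for the class \eqref{P}.

\begin{definition}\label{def}
Let $\rho^0\in L^2(\Omega)$, $0\le\rho^0<b$, $c^0\in H^1(\Omega)$, and let $P(\rho^0)$ and $\rho^0|\uu^0|^2$ be integrable. A \emph{finite energy weak solution} of \eqref{rNSK}--\eqref{rBC} is a triple $(\rho,\uu,c)$ with the following properties.
\begin{enumerate}
\item We have $0\le\rho<b$ a.e., the initial values are attained, and
\begin{gather*}
\rho\in\Cc_{\rm w}([0,T];L^2),\quad\rho\uu\in\Cc_{\rm w}([0,T];L^{4/3}),\quad\uu\in L^2H^1_0,\quad c\in\X,\\
\rho|\uu|^2,\ P(\rho)\in L^\infty L^1,\qquad p(\rho)\in L^1(\Omega_T).
\end{gather*}
\item For $s\in[0,T]$, $\varphi\in\Cc^1(\cOT)$ and $\ps\in\Cc^1_c([0,T]\times\Omega;\mathbb R^3)$,
\begin{align}
\Bigl[\io\rho\varphi\Bigr]_0^s&=\is\rho(\partial_t\varphi+\uu\cdot\nabla\varphi),\label{cont}\\
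\Bigl[\io\rho\uu\cdot\ps\Bigr]_0^s&=\is\Bigl(\rho\uu\cdot(\partial_t\ps+\uu\cdot\nabla\ps)+p(\rho)\dv\ps-\Sv(\nabla\uu):\nabla\ps\Bigr)\notag\\
&\quad+\int_0^sN(\rho,c;\ps).\label{mom}
\end{align}
\item The third equation of \eqref{rNSK} holds a.e., and $\partial_nc=0$ in the sense of traces.
\item For a.e.\ $s\in(0,T)$,
\begin{equation}\label{EI}
\Bigl[\io\tfrac12\rho|\uu|^2+P(\rho)+\tfrac\alpha2|c-\rho|^2+\tfrac\kappa2|\nabla c|^2\Bigr]_0^s+\is\bigl(\Sv(\nabla\uu):\nabla\uu+\beta|\partial_tc|^2\bigr)\le0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{remdef}
\begin{enumerate}
\item Since $\rho\in L^\infty L^2$ and $\uu\in L^2H^1_0$, the DiPerna--Lions lemma \cite{DL,FN} applies. For $\theta\in\Cc^1([0,\infty))$ with $\theta'$ of compact support,
\begin{equation}\label{ren}
\partial_t\theta(\rho)+\dv(\theta(\rho)\uu)+\bigl(\rho\theta'(\rho)-\theta(\rho)\bigr)\dv\uu=0
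\end{equation}
holds in the same sense as \eqref{cont}.
\item By \cite{OW}, such solutions exist for all finite energy data if $b=\infty$, $p\ge0$ is $\Cc^1$ on $(0,\infty)$, and $p\le A_1\xi^\gamma+A_2$, $p'\ge A_3\xi^{\gamma-1}-A_2$ for some $\gamma>1$ and $A_i>0$. We prove no existence theorem here.
\end{enumerate}
\end{remark}

We compare weak solutions with triples $(r,\UU,C)$ such that
\begin{equation}\label{reg}
r\in\Cc^1(\cOT),\quad\underline r\le r\le\overline r,\quad\UU\in\Cc^1(\cOT)\cap L^\infty W^{2,3},\quad\UU|_{\partial\Omega}=0,\quad C\in\X .
\end{equation}
By elliptic regularity for the Lam\'e operator, the regular solutions considered in \cite{CRW} belong to this class.

\subsection{Weak-Strong Uniqueness}

\begin{theorem}\label{thmWSU}
Let $p$ satisfy \eqref{P} and let $\alpha,\beta>0$. Suppose that $(r,\UU,C)$ satisfies \eqref{reg} and solves \eqref{rNSK}--\eqref{rBC} almost everywhere. Then every finite energy weak solution with the same initial data equals $(r,\UU,C)$ a.e.\ in $\Omega_T$.
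\end{theorem}

\subsection{Relaxation Limit}

Let $(r,\UU)$ solve \eqref{NSK} with its boundary conditions and with initial value $(r^0,\UU^0)$. Assume that
\begin{equation}\label{regNSK}
r,\ \nabla r,\ \Delta r,\ \UU\in\Cc^1(\cOT),\qquad\UU\in L^\infty W^{2,3},\qquad\underline r\le r\le\overline r,
\end{equation}
and put $W=\kappa\Delta r$. Given $\ell\in W^{1,4}(\Omega)$, we define the initial layer $Y\in\X$ and the corrected order parameter $C_\alpha$ by
\begin{gather}
\beta\partial_tY-\kappa\Delta Y+\alpha Y=0,\qquad\partial_nY=0,\qquad Y(0)=\ell-\alpha^{-1}W(0),\label{layer}\\
C_\alpha=r+\alpha^{-1}W+Y .\notag
\end{gather}
Note that $C_\alpha(0)=r^0+\ell$ and $\|Y(t)\|_{H^1}\le e^{-\alpha t/\beta}\|Y(0)\|_{H^1}$. The initial error is
\begin{align*}
\E^0_\ell&=\io\Bigl(\tfrac12\rho^0|\uu^0-\UU^0|^2+H(\rho^0)+\tfrac\alpha2|c^0-\ell-\rho^0|^2+\tfrac\kappa2|\nabla(c^0-\ell-r^0)|^2\Bigr)\\
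&\quad+\Bigl(\io(\rho^0-r^0)\Bigr)^2 .
\end{align*}

\begin{theorem}\label{thmRate}
Assume \eqref{P} and \eqref{regNSK}, and let $M_0>0$. Put $\nu=1$ if $\Delta r\in H^2(\Omega_T)$ and $\nu=\frac12$ otherwise. There are $K,\varepsilon_0>0$ with the following property. Let $\alpha\ge1$, $0<\beta\le1$ and $\|\nabla\ell\|_4\le M_0$, let $(\rho,\uu,c)$ be a finite energy weak solution, and set
\[
\delta=\alpha^{-\nu}+\beta+(\E^0_\ell)^{1/2}.
\]
Suppose that
\begin{equation}\label{alt}
p\text{ has moderate growth}\qquad\text{or}\qquad\delta\le\varepsilon_0\alpha^{-1/4}.
\end{equation}
Then
\begin{align}
&\|\sqrt\rho(\uu-\UU)\|_{L^\infty L^2}^2+\|\uu-\UU\|_{L^2H^1}^2+\|\rho-r\|_{L^\infty L^2}^2+\|c-C_\alpha\|_{L^\infty H^1}^2\notag\\
&\quad+\alpha^{-1}\|\alpha(c-\rho)-W-\alpha Y\|_{L^\infty L^2}^2+\beta\|\partial_t(c-C_\alpha)\|_{L^2L^2}^2+\|h(\rho)\|_{L^1(\Omega_T)}\le K\delta^2 .\label{rate}
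\end{align}
The constants are independent of $\alpha$, $\beta$, $\ell$, the weak solution and its data. Under the second alternative in \eqref{alt} they depend on $p$ only through $L$ and $p|_{[0,\rho_*]}$.
\end{theorem}

If $\rho^0=r^0$ and $\uu^0=\UU^0$, the choice $\ell=c^0-r^0$ gives $\E^0_\ell=0$ for any $c^0\in W^{1,4}(\Omega)$. For $\nu=1$ the error is then $O(\alpha^{-1}+\beta)$. This cannot be improved, even in weaker norms.

\begin{theorem}\label{thmSharp}
In Theorem~\ref{thmRate} let $\nu=1$, $\rho^0=r^0$, $\uu^0=\UU^0$ and $\ell=c^0-r^0$. Suppose that $\nabla\partial_tr$ and $\nabla\Delta^2r$ are linearly independent as distributions on $\Omega_T$. There are $k,\delta_0>0$, independent of $\alpha$, $\beta$, $c^0$ and the weak solution, such that \eqref{alt} and $\alpha^{-1}+\beta\le\delta_0$ imply
\[
k(\alpha^{-1}+\beta)\le\|\rho-r\|_{L^2(\Omega_T)}+\|\uu-\UU\|_{L^2(\Omega_T)}\le K(\alpha^{-1}+\beta).
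\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thmRate} contains the relaxation theorem of \cite{CRW}. Take $\ell=0$. Then $\E_\ell^0$ is bounded by a multiple of the initial error used there. Moreover $\|Y\|_{L^\infty H^1}\le K/\alpha$, and $\beta\|\partial_tY\|^2_{L^2L^2}\le K/\alpha$ by the energy identity for \eqref{layer}. The estimate of \cite{CRW} now follows from \eqref{rate} and the triangle inequality.
\item If $\E^0_\ell=0$, the second alternative in \eqref{alt} holds for large $\alpha$ whenever $\beta=o(\alpha^{-1/4})$. This includes the scaling $\beta=O(\alpha^{-1})$ of \cite{HKMR}.
\item Suppose that $\sqrt\alpha\,\delta\to0$ and that $\ell$ stays bounded in $L^2$. Then \eqref{rate} shows that $\alpha(c-\rho)\to\kappa\Delta r$ strongly in $L^\infty(t_0,T;L^2)$ for every $t_0>0$.
\item Under the second alternative, \eqref{rate} is uniform over all modifications of $p$ above $\rho_*$ that preserve \eqref{P}. For a nonnegative law \eqref{vdW}, it thus applies with fixed constants to truncations at densities arbitrarily close to $b$. For these, weak solutions exist by Remark~\ref{remdef}.
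\item The independence condition in Theorem~\ref{thmSharp} can be checked on the data. A linear relation on $\Omega_T$ extends to $t=0$ by continuity, so it suffices that $\nabla\dv(r^0\UU^0)$ and $\nabla\Delta^2r^0$ be linearly independent. This holds, for instance, if $r^0-\mathrm{const}$ and $\UU^0$ are smooth with disjoint compact supports, $r^0$ is not constant and $\dv\UU^0\not\equiv0$.
\item As in \cite{CRW}, the existence of $(r,\UU)$ is a hypothesis. Local strong solutions are constructed in \cite{Kot}. We impose no boundary condition on $\Delta r$.
\end{enumerate}
\end{remark}

\section{The Relative Energy Inequality}\label{S3}

In this section and the next, $(\rho,\uu,c)$ is a finite energy weak solution and $(r,\UU,C)$ satisfies \eqref{reg}. We put $\Phi=\alpha(C-r)$ and assume that $(r,\UU,C)$ solves the relaxed system up to residuals:
\begin{equation}\label{approx}
\begin{aligned}
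&\partial_tr+\dv(r\UU)=0,\\
&r(\partial_t\UU+\UU\cdot\nabla\UU)+\nabla p(r)-\dv\Sv(\nabla\UU)=r\nabla\Phi-r\ff-\FF,\\
&\beta\partial_tC-\kappa\Delta C+\Phi=g\ \text{ in }\Omega,\qquad\kappa\partial_nC=g_\partial\ \text{ on }\partial\Omega .
\end{aligned}
\end{equation}
Define $\G$ by $\langle\G,\varphi\rangle=\io g\varphi+\int_{\partial\Omega}g_\partial\varphi$. We assume that
\[
\ff\in L^1L^4,\qquad\FF\in L^\infty L^3,\qquad\G\in W^{1,1}(0,T;(H^1)^*).
\]
We write
\[
\sigma=\rho-r,\quad\vv=\uu-\UU,\quad\zeta=c-C,\quad w=\alpha(c-\rho),\quad z=w-\Phi=\alpha(\zeta-\sigma).
\]
The relative energy is
\begin{equation}\label{Erel}
\E=\io\Bigl(\tfrac12\rho|\vv|^2+H(\rho)+\frac{z^2}{2\alpha}+\frac\kappa2|\nabla\zeta|^2\Bigr)+\Bigl(\io\sigma\Bigr)^2,
\end{equation}
and $\E^0$ denotes its value on the initial data. The last term is constant in time.

\paragraph{Test functions.}
Since $\rho\in\Cc_{\rm w}([0,T];L^2)$ and $\rho\uu\in L^2L^{3/2}$, the identity \eqref{cont} extends by density to all $\varphi\in L^2W^{1,3}\cap H^1(0,T;L^2)$. In particular it holds for $\varphi=\Phi$.

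Call $\ps$ \emph{admissible} if $\ps\in\Cc([0,T];\Cc^1(\overline\Omega))$, $\partial_t\ps\in L^2(0,T;\Cc(\overline\Omega))$ and $\ps|_{\partial\Omega}=0$. Choose $\chi_n\in\Cc_c^\infty(\Omega;[0,1])$ with $|\nabla\chi_n|\le Kn$, vanishing within distance $1/n$ of $\partial\Omega$ and equal to $1$ beyond distance $2/n$. For admissible $\ps$, the gradients $\nabla(\chi_n\ps)$ are bounded and converge pointwise. Smoothing in time and dominated convergence therefore extend \eqref{mom} to admissible $\ps$.

\paragraph{The forces.}
Insert $\rho=r+\sigma$ and $c=r+\Phi/\alpha+\zeta$ into $N$. For admissible $\ps$, the terms quadratic in $r$ cancel after an integration by parts, and the mixed terms add up to $\alpha\io(\sigma-\zeta)\dv(r\ps)$. Hence
\begin{equation}\label{N1}
N(\rho,c;\ps)=\io\bigl(\rho\nabla\Phi\cdot\ps-z\dv(r\ps)\bigr)+N(\sigma,\zeta;\ps).
\end{equation}
Substituting $\sigma=\zeta-z/\alpha$ gives
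\begin{equation}\label{N2}
N(\sigma,\zeta;\ps)=\io\Bigl(\frac{z^2}{2\alpha}\dv\ps-z\dv(\zeta\ps)\Bigr).
\end{equation}
Next we set
\[
\GG=r^{-1}\bigl(\nabla p(r)-\dv\Sv(\nabla\UU)+\FF\bigr),\qquad\jj=\rho\ff+\FF+\sigma\GG-\rho\vv\cdot\nabla\UU .
\]
By \eqref{approx} we have $\nabla\Phi-\partial_t\UU-\UU\cdot\nabla\UU=\ff+\GG$. Since $p(r)=q(r)$, it follows for a.e.\ $t$ and all $\ps\in H^1_0$ that
\begin{equation}\label{force}
\io\rho(\nabla\Phi-\partial_t\UU-\uu\cdot\nabla\UU)\cdot\ps=\io\bigl(\jj\cdot\ps-q(r)\dv\ps+\Sv(\nabla\UU):\nabla\ps\bigr).
\end{equation}
Subtract \eqref{cont} with $\varphi=\UU\cdot\ps$ from \eqref{mom}, and use \eqref{N1} and \eqref{force}. This gives the relative momentum equation
\begin{align}
\Bigl[\io\rho\vv\cdot\ps\Bigr]_0^s&=\is\Bigl(\rho\vv\cdot(\partial_t\ps+\uu\cdot\nabla\ps)+\bigl(h(\rho)+q(\rho)-q(r)\bigr)\dv\ps\Bigr)\notag\\
&\quad+\is\Bigl(\jj\cdot\ps-\Sv(\nabla\vv):\nabla\ps-z\dv(r\ps)\Bigr)+\int_0^sN(\sigma,\zeta;\ps).\label{RM}
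\end{align}

\paragraph{The order parameter.}
The difference $\zeta$ satisfies
\begin{equation}\label{zeta}
\beta\partial_t\zeta-\kappa\Delta\zeta+z=-g,\qquad\kappa\partial_n\zeta=-g_\partial .
\end{equation}
In weak form, $\io\bigl((\beta\partial_t\zeta+z)\varphi+\kappa\nabla\zeta\cdot\nabla\varphi\bigr)=-\langle\G,\varphi\rangle$ for $\varphi\in H^1$. Mollify this in time, test with the time derivative of the mollified $\zeta$, and integrate the term containing $\G$ by parts in time. Since $\zeta\in\Cc([0,T];H^1)$ and $\partial_t\zeta\in L^2L^2$, we may pass to the limit and obtain
\begin{equation}\label{zetaE}
\frac\kappa2\bigl[\|\nabla\zeta\|_2^2\bigr]_0^s+\is\bigl(\beta|\partial_t\zeta|^2+z\,\partial_t\zeta\bigr)=\int_0^s\langle\partial_t\G,\zeta\rangle-\bigl[\langle\G,\zeta\rangle\bigr]_0^s .
\end{equation}
The same argument for $c$ gives $\frac\kappa2[\|\nabla c\|_2^2]_0^s+\is\bigl(\beta|\partial_tc|^2+w\,\partial_tc\bigr)=0$.

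\paragraph{The energy.}
We claim that $[\io Q(\rho)]_0^s=-\is q(\rho)\dv\uu$. Let $q_n$ be the product of $q$ with continuous cut-offs that have compact support in $(0,\infty)$ and increase to $1$. The corresponding potentials $Q_n$ are $\Cc^1$ and linear for large $\xi$, so the identity holds for them by \eqref{cont} and \eqref{ren}. As $|q_n|\le K(1+\xi)$ and $|Q_n|\le K(1+\xi^2)$, dominated convergence proves the claim.

Subtracting this identity and the one for $c$ from \eqref{EI}, we find
\begin{equation}\label{a1}
\Bigl[\io\tfrac12\rho|\uu|^2+H(\rho)+\frac{w^2}{2\alpha}\Bigr]_0^s+\is\Sv(\nabla\uu):\nabla\uu\le\is\bigl(q(\rho)\dv\uu+w\,\partial_tc\bigr).
\end{equation}
Testing \eqref{mom} with $\UU$ and \eqref{cont} with $\frac12|\UU|^2$ yields
\begin{align}
\Bigl[\io\tfrac12\rho\bigl(|\vv|^2-|\uu|^2\bigr)\Bigr]_0^s&=\is\Bigl(\Sv(\nabla\uu):\nabla\UU-\rho(\partial_t\UU+\uu\cdot\nabla\UU)\cdot\vv-p(\rho)\dv\UU\Bigr)\notag\\
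&\quad-\int_0^sN(\rho,c;\UU).\label{a2}
\end{align}
Finally, $(z^2-w^2)/(2\alpha)=\Phi^2/(2\alpha)-\Phi c+\Phi\rho$. Thus \eqref{cont} with $\varphi=\Phi$ gives
\begin{equation}\label{a3}
\Bigl[\io\frac{z^2-w^2}{2\alpha}\Bigr]_0^s=\is\bigl(z\,\partial_tr-z\,\partial_tC-\Phi\,\partial_tc+\rho\uu\cdot\nabla\Phi\bigr).
\end{equation}

Now add \eqref{zetaE}--\eqref{a3}. The terms $w\,\partial_tc-\Phi\,\partial_tc-z\,\partial_tC=z\,\partial_t\zeta$ cancel against the same term in \eqref{zetaE}. By \eqref{N1} and the continuity equation for $r$,
\[
\io\bigl(z\,\partial_tr+\rho\uu\cdot\nabla\Phi\bigr)-N(\rho,c;\UU)=\io\rho\nabla\Phi\cdot\vv-N(\sigma,\zeta;\UU).
\]
Using \eqref{force} with $\ps=\vv$, we arrive at the following result.

\begin{proposition}[Relative energy inequality]\label{propREI}
For a.e.\ $s\in(0,T)$, the identity \eqref{RM} holds for every admissible $\ps$, and
\begin{align}
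&\E(s)-\E^0+\is\bigl(\Sv(\nabla\vv):\nabla\vv+\beta|\partial_t\zeta|^2\bigr)\notag\\
&\qquad\le\is\Bigl(\bigl(q(\rho)-q(r)\bigr)\dv\vv+\jj\cdot\vv-h(\rho)\dv\UU\Bigr)-\int_0^sN(\sigma,\zeta;\UU)\notag\\
&\qquad\quad+\int_0^s\langle\partial_t\G,\zeta\rangle-\bigl[\langle\G,\zeta\rangle\bigr]_0^s.\label{REI}
\end{align}
\end{proposition}

\section{Weak-Strong Uniqueness}\label{S4}

We turn \eqref{REI} into a stability estimate that is uniform in the coupling coefficients. Let $M$ be an upper bound for
\[
\alpha^{-1},\quad\beta,\quad\|r\|_{\Cc^1(\cOT)},\quad\|\UU\|_{\Cc^1(\cOT)},\quad\|\UU\|_{L^\infty W^{2,3}},\quad\|\ff\|_{L^1L^4},\quad\|\FF\|_{L^\infty L^3}.
\]
Unless stated otherwise, the constants of this section depend only on $M$, $\Omega$, $T$, $\mu$, $\lambda$, $\kappa$, $\underline r$, $\overline r$, $\rho_*$, $L$ and $p|_{[0,\rho_*]}$. The residuals are measured by
\[
\Lambda(t)=\|\ff\|_4+\|g\|_2+\|g_\partial\|_{L^2(\partial\Omega)}+\|\partial_t\G\|_{(H^1)^*},\qquad\eta=\int_0^T\Lambda+\|\FF\|_{L^2H^{-1}} .
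\]
Then $\sup_t\|\G\|_{(H^1)^*}\le K\eta$, because $W^{1,1}(0,T)\subset L^\infty(0,T)$. We also put
\begin{align*}
\D&=\|\vv\|_{H^1}^2+\beta\|\partial_t\zeta\|_2^2,\qquad\Gamma=1+\|\ff\|_4+\Lambda/\eta,\\
\R&=(1+\|\ff\|_4)\E+(\D^{1/2}+\Lambda)\E^{1/2}+\|\FF\|_{H^{-1}}(\D^{1/2}+\E^{1/2}),
\end{align*}
where $\Lambda/\eta=0$ if $\eta=0$. We have $\int_0^T\Gamma\le K$ and $\Lambda\E^{1/2}\le\Lambda\eta+(\Lambda/\eta)\E$. Young's inequality therefore gives, for each $\tau>0$,
\begin{equation}\label{Young}
\int_0^s\R\le\tau\int_0^s\D+K_\tau\Bigl(\eta^2+\int_0^s\Gamma\E\Bigr).
\end{equation}
Since $\zeta=\sigma+z/\alpha$, the mean of $\zeta$ is bounded by $K\E^{1/2}$. By Poincar\'e's inequality,
\begin{equation}\label{coer}
\|\zeta\|_{H^1}^2+\|\sigma\|_2^2+\alpha^{-1}\|z\|_2^2\le K\E .
\end{equation}
In particular,
\begin{equation}\label{rhov}
\|\rho\vv\|_{4/3}\le\|\rho\|_2^{1/2}\|\sqrt\rho\,\vv\|_2\le K(1+\E^{1/4})\E^{1/2}.
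\end{equation}

\begin{lemma}\label{lemBasic}
If $\VV\in\Cc^1(\overline\Omega)\cap W^{2,3}(\Omega)$ vanishes on $\partial\Omega$, then for a.e.\ $t$
\begin{equation}\label{Nest}
|N(\sigma,\zeta;\VV)|\le K\bigl(\|\VV\|_{\Cc^1}+\|\VV\|_{W^{2,3}}\bigr)\R .
\end{equation}
Moreover, there is $K_1\ge1$ such that for a.e.\ $s$
\begin{equation}\label{maj}
\E(s)+\int_0^s\D\le\M(s):=K_1\Bigl(\E^0+\eta^2+\int_0^s\Gamma\E+\is h(\rho)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $\zeta\in H^2$. So $\dv(\zeta\VV)$ lies in $H^1$, and its trace is $\zeta\dv\VV$. Insert \eqref{zeta} into the last term of \eqref{N2} and integrate by parts. Since $\io\nabla\zeta\cdot(\nabla^2\zeta\,\VV)=-\frac12\io|\nabla\zeta|^2\dv\VV$, we get
\begin{align*}
N(\sigma,\zeta;\VV)&=\io\Bigl(\frac{z^2}{2\alpha}\dv\VV+(\beta\partial_t\zeta+g)\dv(\zeta\VV)\Bigr)+\int_{\partial\Omega}g_\partial\,\zeta\dv\VV\\
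&\quad+\kappa\io\Bigl(\tfrac12|\nabla\zeta|^2\dv\VV+\nabla\zeta\otimes\nabla\zeta:\nabla\VV+\zeta\nabla\zeta\cdot\nabla\dv\VV\Bigr).
\end{align*}
Now \eqref{Nest} follows from \eqref{coer}, the bound $\beta\|\partial_t\zeta\|_2\le K\D^{1/2}$, the trace theorem and $H^1\subset L^6$.

We turn to \eqref{REI}. By the Korn and Poincar\'e inequalities, the dissipation is at least $K^{-1}\int_0^s\D$. By \eqref{qLip}, the term containing $q$ is at most $K\E^{1/2}\D^{1/2}$ at each time. Since $\|\GG\|_3\le K$, we have by \eqref{rhov}
\[
\Bigl|\io\jj\cdot\vv\Bigr|\le\|\ff\|_4\|\rho\vv\|_{4/3}+\|\FF\|_{H^{-1}}\|\vv\|_{H^1}+\|\sigma\|_2\|\GG\|_3\|\vv\|_6+K\E\le K\R .
\]
Finally, $|\langle\partial_t\G,\zeta\rangle|\le K\Lambda\E^{1/2}$ and $|[\langle\G,\zeta\rangle]_0^s|\le\frac12\E(s)+\E^0+K\eta^2$. Together with \eqref{Nest} and \eqref{Young} for small $\tau$, these bounds give \eqref{maj}.
\end{proof}

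For a singular pressure, $h$ is not dominated by $H$, and the last term in \eqref{maj} needs a separate estimate. We use the Bogovskii operator $\B$; see \cite[Section III.3]{Gal} and \cite{FN}. It maps functions $y\in\Cc_c^\infty(\Omega)$ of mean zero linearly into $\Cc_c^\infty(\Omega;\mathbb R^3)$, with $\dv\B y=y$. For $1<j<\infty$, $i\in\{0,1\}$ and $\yy\in\Cc_c^\infty(\Omega;\mathbb R^3)$,
\[
\|\B y\|_{W^{i+1,j}}\le K_j\|y\|_{W^{i,j}},\qquad\|\B\dv\yy\|_j\le K_j\|\yy\|_j .
\]
Fix $\omega\in\Cc_c^\infty(\Omega)$ with $\io\omega=1$ and put $\B_0y=\B(y-\omega\io y)$. We extend $\B_0$ and $\B\dv$ to $L^j$ by continuity.

\begin{lemma}[Relative pressure estimate]\label{lemPress}
There are $\varepsilon_1\in(0,1]$ and $K_2>0$ with the following property. Let $\varepsilon\le\varepsilon_1$, and suppose that $\E^0\le\varepsilon\alpha^{-1/2}$ and $\E\le\varepsilon\alpha^{-1/2}$ a.e.\ on $(0,s_*)$. Then, for a.e.\ $s\in(0,s_*)$,
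\begin{equation}\label{press}
\is h(\rho)\le K_2\varepsilon^{1/12}\bigl(\E(s)+\E^0\bigr)+K_2\int_0^s\R .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.}
Let $\rho_1=(\overline r+\rho_*)/2$. Choose $\theta\in\Cc^1([0,\infty);[0,1])$ with $\theta=0$ on $[0,\rho_1]$ and $\theta=1$ on $[\rho_*,\infty)$. Then $h\theta=h$.

Let $A(t)=\{x:\rho(t,x)>\rho_1\}$. On $A$ we have $\zeta-z/\alpha=\sigma>\rho_1-\overline r$. Chebyshev's inequality, \eqref{coer} and $\E^2\le\alpha^{-1}$ give
\begin{equation}\label{bad}
|A|\le K\bigl(\|\zeta\|_6^6+\alpha^{-2}\|z\|_2^2\bigr)\le K\bigl(\E^3+\E/\alpha\bigr)\le K\E/\alpha .
\end{equation}
Since $\alpha^{-1}\le M$, we also have $\E\le K\varepsilon$, $|A|\le K\E$ and $\|\rho\|_2\le K$.

Put $\ps=\B_0\theta(\rho)$. Then $\|\dv\ps\|_\infty\le K$, and for $1<j<\infty$
\begin{equation}\label{psi}
\|\ps\|_{W^{1,j}}\le K_j|A|^{1/j},\qquad\|\ps\|_4\le K|A|^{7/12},\qquad\|\ps\|_\infty\le K|A|^{1/3}.
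\end{equation}
The second bound uses $W^{1,12/7}\subset L^4$. The third follows from $\|\ps\|_\infty\le K\|\ps\|_6^{1/2}\|\ps\|_{W^{1,6}}^{1/2}$ and $H^1\subset L^6$.

\emph{Step 2: $\ps$ may be used in \eqref{RM}.}
We claim that \eqref{RM} holds for this $\ps$, with $N$ given by \eqref{N2} and with
\begin{equation}\label{dtpsi}
\partial_t\ps=-\B\dv(\theta(\rho)\uu)-\B_0\Xi,\qquad\Xi=\bigl(\rho\theta'(\rho)-\theta(\rho)\bigr)\dv\uu .
\end{equation}
Let $k_n$ be a standard mollifier of radius $1/(2n)$. Put $\theta_n=k_n*(\chi_n\theta(\rho))$ and $\ps_n=\B_0\theta_n$. By \eqref{ren},
\[
\partial_t\theta_n=-\dv\bigl(k_n*(\chi_n\theta(\rho)\uu)\bigr)+k_n*\bigl(\theta(\rho)\uu\cdot\nabla\chi_n-\chi_n\Xi\bigr).
\]
So $\ps_n\in H^1(0,T;W^{2,4}_0)$, and $\ps_n$ is admissible.

Hardy's inequality gives $\uu\cdot\nabla\chi_n\to0$ in $L^2(\Omega_T)$. Hence $\partial_t\ps_n$ converges in $L^2L^4$ to the right-hand side of \eqref{dtpsi}. For every $t$ and every $j<\infty$, we have $\ps_n(t)\to\ps(t)$ in $W^{1,j}$, with bounds uniform in $t$. Moreover, $\dv\ps_n$ is bounded and converges in measure.

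The last property handles the terms containing $p(\rho)$ and $z^2$, which belong to $L^1(\Omega_T)$. The other terms converge because $\rho\vv\in L^\infty L^{4/3}$, $\rho\vv\otimes\uu\in L^2L^{12/11}$, $\jj\in L^1L^{6/5}$, $\nabla\vv\in L^2L^2$ and $z,\nabla\zeta\in L^\infty L^2$. This proves the claim.

\emph{Step 3: the terms of \eqref{RM}.}
If $\varepsilon_1$ is small, then $|A|\,\|\omega\|_\infty\le\frac12$, and
\[
\io h(\rho)\dv\ps=\io h(\rho)-\io\theta(\rho)\io h(\rho)\omega\ge\frac12\io h(\rho).
\]
At the times $0$ and $s$, \eqref{rhov} and \eqref{psi} give
\[
\Bigl|\io\rho\vv\cdot\ps\Bigr|\le K\E^{1/2}|A|^{7/12}\le K\varepsilon^{1/12}\E .
\]
It remains to bound each of the other spatial integrals by $K\R$.

For the capillary terms, $\|z\|_2\le K(\alpha\E)^{1/2}$ and \eqref{bad} yield
\begin{align*}
\Bigl|\io z\dv(r\ps)\Bigr|&\le K(\alpha\E)^{1/2}|A|^{1/2}\le K\E,\qquad\io\frac{z^2}{2\alpha}|\dv\ps|\le K\E,\\
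\Bigl|\io z\dv(\zeta\ps)\Bigr|&\le\|z\|_2\bigl(\|\zeta\|_6\|\dv\ps\|_3+\|\nabla\zeta\|_2\|\ps\|_\infty\bigr)\\
&\le K\alpha^{1/2}\E|A|^{1/3}\le K\E(\alpha^{1/2}\E)^{1/3}\le K\E .
\end{align*}

Since $\|\ps\|_{H^1}\le K\E^{1/2}$, the viscous term is at most $K\D^{1/2}\E^{1/2}$ and the term containing $q$ is at most $K\E$. Furthermore,
\[
\Bigl|\io\jj\cdot\ps\Bigr|\le K\bigl(\|\rho\|_2\|\ff\|_4+\|\FF\|_{H^{-1}}+\|\sigma\|_2\|\GG\|_3+\|\rho\vv\|_{4/3}\bigr)\|\ps\|_{H^1}\le K\R .
\]

For the transport term, write $\partial_t\ps+\uu\cdot\nabla\ps=\yy_1+\yy_2$ with
\[
\yy_1=\vv\cdot\nabla\ps-\B\dv(\theta(\rho)\vv)-\B_0\Xi,\qquad\yy_2=\UU\cdot\nabla\ps-\B\dv(\theta(\rho)\UU).
\]
The function $\rho\theta'(\rho)-\theta(\rho)$ is bounded and vanishes outside $A$, so $\|\Xi\|_2\le K(\D^{1/2}+|A|^{1/2})$. Consequently,
\[
\|\yy_1\|_4\le K\bigl(\|\vv\|_6\|\nabla\ps\|_{12}+\|\vv\|_4+\|\Xi\|_2\bigr)\le K(\D^{1/2}+\E^{1/2}).
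\]
Also $\|\yy_2\|_2\le K\E^{1/2}$ and $\|\yy_2\|_3\le K$. Splitting $\rho=r+\sigma$ in the term containing $\yy_2$, we obtain
\[
\Bigl|\io\rho\vv\cdot(\yy_1+\yy_2)\Bigr|\le\|\rho\vv\|_{4/3}\|\yy_1\|_4+\overline r\,\|\vv\|_2\|\yy_2\|_2+\|\sigma\|_2\|\vv\|_6\|\yy_2\|_3\le K\R .
\]
This proves \eqref{press}.
\end{proof}

\begin{proposition}[Uniform stability]\label{propStab}
There is $\varepsilon_*>0$ such that, if $p$ has moderate growth or $\E^0+\eta^2\le\varepsilon_*\alpha^{-1/2}$, then
\begin{equation}\label{stab}
\|\E\|_{L^\infty(0,T)}+\int_0^T\D+\|h(\rho)\|_{L^1(\Omega_T)}\le K(\E^0+\eta^2).
\end{equation}
In the first case $K$ also depends on $K_p$.
\end{proposition}

\begin{proof}
The function $\M$ in \eqref{maj} is continuous and nondecreasing. It suffices to show that $\M(T)\le K(\E^0+\eta^2)$.

Suppose that $p$ has moderate growth. Where $h(\rho)\ne0$ we have $\rho>\rho_*$, and so $\rho\le K\sigma$. Thus $\io h(\rho)\le K\E\le K\M$, and Gronwall's inequality applied to $\M$ gives the claim.

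For general $p$, fix $\varepsilon\le\varepsilon_1$ with $2K_1K_2\varepsilon^{1/12}\le\frac14$, and let $K_1\varepsilon_*<\varepsilon$. Then
\[
s_*=\max\{s\in[0,T]:\M(s)\le\varepsilon\alpha^{-1/2}\}
\]
is positive, and Lemma~\ref{lemPress} applies on $(0,s_*)$. Insert \eqref{press} into the definition of $\M$. Then use \eqref{Young} with $K_1K_2\tau=\frac14$, and bound $\E^0$, $\E(s)$ and $\int_0^s\D$ by $\M(s)$. We obtain
\[
\M(s)\le\tfrac12\M(s)+K\Bigl(\E^0+\eta^2+\int_0^s\Gamma\M\Bigr)
\]
for a.e.\ $s<s_*$, and by continuity for all $s\le s_*$. Gronwall's inequality gives $\M(s_*)\le K_3(\E^0+\eta^2)$, where $K_3$ does not depend on $s_*$ or $\varepsilon_*$. If also $K_3\varepsilon_*<\varepsilon$, then $\M(s_*)<\varepsilon\alpha^{-1/2}$. By continuity of $\M$, this forces $s_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWSU}]
The triple $(r,\UU,C)$ satisfies \eqref{approx} with zero residuals, so $\eta=0$. The data agree and $H(r(0))=0$, so $\E^0=0$. Proposition~\ref{propStab} gives $\E=\D=0$ a.e. By \eqref{coer} and the definition of $\D$, the differences $\sigma$, $\zeta$ and $\vv$ vanish.
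\end{proof}

\section{The Relaxation Limit}\label{S5}

Let $\Delta_N$ be the Neumann Laplacian on $\Omega$. We use the gradient bound
\begin{equation}\label{heat}
\|\nabla e^{t\Delta_N}y\|_4\le K\|\nabla y\|_4\qquad\text{for }t>0,\ y\in W^{1,4}(\Omega);
\end{equation}
see \cite[Lemma 1.3]{Win}. Since $Y(t)=e^{-\alpha t/\beta}e^{(\kappa t/\beta)\Delta_N}Y(0)$, the field $\ff=\alpha\nabla Y$ satisfies
\begin{equation}\label{fest}
\|\ff(t)\|_4\le K\alpha e^{-\alpha t/\beta},\qquad\|\ff\|_{L^1L^4}\le K\beta .
\end{equation}
The layer thus exerts a large force, but its impulse is only $O(\beta)$.

\begin{proof}[Proof of Theorem~\ref{thmRate}]
We apply Proposition~\ref{propStab} to $(r,\UU,C)$ for a suitable $C$. By \eqref{NSK}, the second equation in \eqref{approx} holds exactly when $r\ff+\FF=r\nabla(\Phi-W)$.

\emph{The case $\nu=1$.}
Take $C=C_\alpha\in\X$, so that $\Phi=W+\alpha Y$ and $\E^0=\E^0_\ell$. Then \eqref{approx} holds with $\ff=\alpha\nabla Y$, $\FF=0$ and
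\begin{equation}\label{gres}
g=\beta\partial_tr+\frac\beta\alpha\partial_tW-\frac\kappa\alpha\Delta W,\qquad g_\partial=\frac\kappa\alpha\partial_nW .
\end{equation}
Using $\partial_tr=-\dv(r\UU)$, we find
\[
\langle\G,\varphi\rangle=\io\Bigl(\beta r\UU\cdot\nabla\varphi+\frac\beta\alpha\partial_tW\,\varphi+\frac\kappa\alpha\nabla W\cdot\nabla\varphi\Bigr).
\]
Since $r\UU\in\Cc^1(\cOT)$ and $W\in H^2(\Omega_T)$, these formulas and \eqref{fest} give $\eta\le K(\alpha^{-1}+\beta)$. The bound $M$ can be chosen independently of $\alpha$, $\beta$ and $\ell$.

Thus $\E^0+\eta^2\le K\delta^2$. If $\varepsilon_0$ is small, \eqref{alt} implies the hypothesis of Proposition~\ref{propStab}. The estimate \eqref{rate} follows from \eqref{stab} and \eqref{coer}.

\emph{The case $\nu=\frac12$.}
Let
\[
\J=\Bigl(I-\frac\kappa\alpha\Delta_N\Bigr)^{-1}=\int_0^\infty e^{-\tau}e^{(\kappa\tau/\alpha)\Delta_N}\,\mathrm d\tau .
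\]
This operator is self-adjoint on $L^2$ and is a contraction on $L^2$ and on $H^1$. By \eqref{heat}, $\|\nabla\J W\|_4\le K$. Testing the equation for $\J W$ with $\J W-W$ gives
\[
\|\J W-W\|_2^2\le\frac\kappa{4\alpha}\|\nabla W\|_2^2 .
\]
Take $C=\J r+Y$. Since $\partial_nr=0$, we have $\J r=r+\alpha^{-1}\J W$, and hence $\Phi=\J W+\alpha Y$. Then \eqref{approx} holds with
\[
\ff=\alpha\nabla Y,\qquad\FF=r\nabla(\J W-W),\qquad g=\beta\J\partial_tr,\qquad g_\partial=0 .
\]
Here $\|\FF\|_3\le K$ and $\|\FF\|_{H^{-1}}\le K\alpha^{-1/2}$ at every time, and $\langle\G,\varphi\rangle=\beta\io r\UU\cdot\nabla\J\varphi$. So $M$ is again uniform, and $\eta\le K(\alpha^{-1/2}+\beta)$.

The difference $C-C_\alpha=\alpha^{-1}(\J W-W)$ satisfies, at every time,
\[
\|C-C_\alpha\|_{H^1}+\alpha^{1/2}\|C-C_\alpha\|_2+\|\partial_t(C-C_\alpha)\|_2\le K\alpha^{-1}.
\]
Therefore $\E^0\le2\E^0_\ell+K\alpha^{-2}$, and Proposition~\ref{propStab} applies as before. The same bound allows us to replace $C$ by $C_\alpha$ in \eqref{stab} and \eqref{coer} at the cost of $K\alpha^{-2}$. This gives \eqref{rate}.
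\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Now $\delta=\alpha^{-1}+\beta$, and the upper bound is part of \eqref{rate}. We keep the notation of the case $\nu=1$ and put
\[
Z=\|\sigma\|_{L^2(\Omega_T)}+\|\vv\|_{L^2(\Omega_T)} .
\]
By linear independence, there is $\ph\in\Cc_c^\infty(\Omega_T;\mathbb R^3)$ with
\[
\iT\partial_tr\dv\ph=1,\qquad\kappa^2\iT\Delta^2r\dv\ph=-1 .
\]
From now on $K$ may depend on $\ph$. By \eqref{gres},
\begin{equation}\label{s1}
\iT g\dv\ph\ge\delta-K\delta^2 .
\end{equation}

The field $\ps=\ph/r$ is admissible and twice continuously differentiable in $x$. Its support lies in $[t_0,T-t_0]\times\Omega$ for some $t_0>0$. We use it in \eqref{RM} with $s>T-t_0$. The left-hand side vanishes, and $\dv(r\ps)=\dv\ph$. The remaining terms are of three kinds.
\begin{itemize}
\item The terms containing $h(\rho)$, $\rho\vv\otimes\vv$ and $N(\sigma,\zeta;\ps)$ are at most $K\delta^2$. This follows from \eqref{stab}, \eqref{Nest} and \eqref{Young}.
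\item By \eqref{fest} and $\|\rho\|_2\le K$, the term containing $\rho\ff$ is at most $K\beta e^{-\alpha t_0/\beta}\le K\delta^2$.
\item The other terms are at most $KZ$. Here we use \eqref{qLip}, the bound $\|\rho\vv\|_1\le K\|\vv\|_2$, and the identity $\io\Sv(\nabla\vv):\nabla\ps=-\io\vv\cdot\dv\Sv(\nabla\ps)$.
\end{itemize}
Hence
\begin{equation}\label{s2}
\Bigl|\iT z\dv\ph\Bigr|\le K(Z+\delta^2).
\end{equation}

Next, testing \eqref{zeta} with $\dv\ph$ gives
\[
\iT g\dv\ph=\iT\zeta\,(\kappa\Delta+\beta\partial_t)\dv\ph-\iT z\dv\ph .
\]
Since $\zeta=\sigma+z/\alpha$ and $\|z\|_2\le K\alpha^{1/2}\delta$, we have
\[
\|\zeta\|_{L^2(\Omega_T)}\le Z+K\alpha^{-1/2}\delta\le Z+K\delta^{3/2}.
\]
With \eqref{s1} and \eqref{s2} this yields $\delta\le K(Z+\delta^{3/2})$. For small $\delta$ we conclude that $Z\ge\delta/(2K)$.
\end{proof}

\section{Conclusions}\label{S6}

For regular, non-degenerate limit solutions, the modelling error of the parabolic relaxation is exactly of order $\alpha^{-1}+\beta$. This holds for finite energy weak solutions, with physical boundary conditions, and without preparing the order parameter. In particular, the two coefficients contribute equally when $\beta$ is of order $\alpha^{-1}$. For pressures of moderate growth, convergence fails if $\beta$ is kept at a small fixed value. The stability estimate behind these results also covers the singular Van-der-Waals law and gives weak-strong uniqueness for it.

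Three questions are not settled here. We do not know whether the smallness of $\beta\alpha^{1/4}$ is necessary for singular pressures; it enters only through Lemma~\ref{lemPress}. We do not know whether the rate $\alpha^{-1}$ holds under \eqref{regNSK} alone. Finally, global existence of weak solutions for the untruncated law \eqref{vdW} is not covered by \cite{OW}. For that law, our theorems apply to every solution in the sense of Definition~\ref{def}, but do not produce one.

\end{document}
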